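\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{Optimal Lower Bounds for Locally Private Triangle Counting\\ on Graphs of Constant Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trusted curator can privately count the triangles of a graph with error governed by its local sensitivity, i.e., by the largest number of common neighbors of two vertices. We show that no such guarantee is possible under local edge differential privacy, however many rounds of interaction are allowed. Consider $n$-vertex graphs of maximum degree $d$ in which any two vertices have at most two common neighbors. For $C\log n\le d\le \eps n^{1/12}$, we prove that every $\eps$-private protocol has additive error $\Omega(d\sqrt n/\eps)$ on these graphs. The known reduction from summation gives only $\Omega(\sqrt n/\eps)$, and a trusted curator achieves $O(1/\eps^2)$. Our bound is tight up to a constant factor when $d\ge \eps^{-2}\log n$, and two rounds suffice to attain it. It also holds on a sparse random perturbation of every graph of maximum degree $d$.

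The proof does not go through a problem in which the parties have independent inputs. We bound directly what a transcript reveals about the signed triangle count of a random graph, using third-order finite differences and a spectral estimate for the posterior covariances of the edges at a vertex.
\end{abstract}

\section{Introduction}

Counting triangles is one of the oldest problems in the differentially private analysis of graphs. Adding an edge $uv$ to a graph $G$ raises its number of triangles $T(G)$ by the number of common neighbors of $u$ and $v$. This number can be $n-2$ in a graph on $n$ vertices, so noise calibrated to the worst case~\cite{DMNS06} is large. Nissim, Raskhodnikova, and Smith~\cite{NRS07} showed that the noise can instead be calibrated to a smoothed version of the \emph{local sensitivity}, the largest number of common neighbors in the graph at hand. If any two vertices have $O(1)$ common neighbors, as in a sufficiently sparse random graph, their $\eps$-differentially private algorithm has error $O(1/\eps^2)$ with constant probability, regardless of the size and the degrees of the graph.

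That algorithm needs a trusted curator who sees all edges. We study the model without a curator, in which each vertex knows its own neighbors and all communication is public. Our definition follows~\cite{DLR22,ELRS23}.

\begin{definition}
In each step of a \emph{protocol}, a vertex is selected using the messages so far and public randomness. It publishes a message computed from its set of neighbors, the public information so far, and its own randomness. The \emph{transcript} consists of all public information, and the output is a function of the transcript. The protocol is \emph{$\eps$-locally edge differentially private} ($\eps$-LEDP) if adding or removing one edge changes the probability of any set of transcripts by a factor of at most $e^\eps$.
\end{definition}

There is no bound on the number of steps, and a vertex may speak many times. Messages that do not depend on each other can be grouped into a round.

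The worst-case error in this model is understood for constant $\eps$. Eden, Liu, Raskhodnikova, and Smith~\cite{ELRS23} proved lower bounds of $\Omega(n^2)$ for one round and small constant $\eps$, and of $\Omega(n^{3/2}/\eps)$ for any number of rounds. Chen and Peng~\cite{CP26} recently gave an interactive protocol with error $O(n^{3/2})$. For sparse graphs, the standard protocol is the two-round protocol of Imola, Murakami, and Chaudhuri~\cite{IMC21}. The vertices first publish their edges by randomized response~\cite{War65}, and then each vertex privately reports how many of the noisy edges join two of its neighbors. If the maximum degree is $d$ and there are $C_4(G)$ four-cycles, the error is
\begin{equation}\label{eq:imc}
O\left(\frac{\sqrt{C_4(G)}}{\eps}+\frac{d\sqrt n}{\eps^2}\right).
\end{equation}
Later protocols lower the noise by clipping, by sharper sensitivity calculations, or by exploiting small degeneracy~\cite{IMC22,HWZ25,HSS25,MPSL25}.

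None of these protocols has a guarantee comparable to that of~\cite{NRS07}. A factor of $\sqrt n$ must be lost, as it is already for summing bits~\cite{BNO08,CSS12}, but one could hope to lose nothing else. This suggests two questions.
\begin{enumerate}
\item Can an interactive LEDP protocol count triangles with error about $\sqrt n$ times the local sensitivity?
\item Is the factor $d$ in \eqref{eq:imc} needed only for specially constructed graphs, or also for typical ones?
\end{enumerate}

We answer the first question negatively, already when the local sensitivity is $2$.

\begin{definition}
We write $\cG_{n,d}$ for the set of graphs on $n$ labeled vertices in which all degrees are at most $d$, and any two vertices have at most two common neighbors.
\end{definition}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. If $n\ge2$, $0<\eps\le1$, and $C\log n\le d\le\eps n^{1/12}$, then there are distributions $\cD_0,\cD_1$ on $\cG_{n,d}$ such that
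\begin{itemize}
\item $T(G)\le n^{1/3}$ on the support of $\cD_0$, and $T(G)\ge cd\sqrt n/\eps$ on the support of $\cD_1$;
\item for every $\eps$-LEDP protocol, the transcripts on inputs drawn from $\cD_0$ and from $\cD_1$ are within total variation distance $1/10$.
\end{itemize}
Consequently, every $\eps$-LEDP protocol has, on some $G\in\cG_{n,d}$, error at least $cd\sqrt n/(3\eps)$ with probability at least $2/5$.
\end{theorem}

A graph in $\cG_{n,d}$ has $O(nd^2)$ four-cycles. For constant $\eps$, Theorem~\ref{thm:main} therefore shows that the protocol of~\cite{IMC21} is optimal on $\cG_{n,d}$ among protocols with any number of rounds. A small change to that protocol also matches the dependence on $\eps$.

\begin{theorem}\label{thm:ub}
For $0<\eps\le1$ and $1\le d<n$, there is a two-round $\eps$-LEDP protocol whose error on every $G\in\cG_{n,d}$ is, with probability at least $9/10$,
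\[
O\left(\frac{d\sqrt n}{\eps}+\frac{\sqrt{nd\log n}}{\eps^2}\right).
\]
\end{theorem}

Thus the optimal error on $\cG_{n,d}$ is $\Theta(d\sqrt n/\eps)$ whenever $C\eps^{-2}\log n\le d\le\eps n^{1/12}$. Our lower bound is for pure differential privacy. We do not treat approximate differential privacy, and we have not optimized the exponent $1/12$.

The distributions $\cD_0$ and $\cD_1$ are sparse random tripartite graphs with a few small subgraphs planted in them. They remain hard when they are laid over any other sparse graph, which answers the second question.

\begin{corollary}\label{cor:every}
In the setting of Theorem~\ref{thm:main}, let $F$ be any graph on $n$ vertices with maximum degree at most $d$, and let $G\sim\cD_0$ and $G'\sim\cD_1$. With probability at least $9/10$,
\[
T(F\cup G)\le T(F)+n^{1/3}
\qquad\text{and}\qquad
T(F\cup G')\ge T(F)+cd\sqrt n/\eps .
\]
Nevertheless, the transcripts of any $\eps$-LEDP protocol on $F\cup G$ and on $F\cup G'$ are within total variation distance $1/10$.
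\end{corollary}

The closest earlier result is the interactive lower bound of~\cite{ELRS23}. It fixes all edges except those of a matching, so that the unknown bits are held by disjoint pairs of vertices, and then invokes the lower bound for locally private summation. The bound is large because each matching edge lies in many triangles. On $\cG_{n,d}$ this method gives $\Omega(\sqrt n/\eps)$, which is, to our knowledge, the best previous bound for the class. It cannot give more: the triangle count is then an affine function of at most $n/2$ bits with coefficients at most $2$, and randomized response estimates it with error $O(\sqrt n/\eps)$. We therefore let every vertex have many unknown edges, each shared with another vertex. The inputs of the vertices are then dependent even after conditioning on the transcript, and this is the main difficulty.

\paragraph{Techniques.}
An interpolation between $\cD_0$ and $\cD_1$ reduces Theorem~\ref{thm:main} to showing that $\E[Z\mid\Pi]$ is small, where $Z$ is the signed triangle count of a random graph and $\Pi$ is the transcript. We use only two facts about the protocol: the likelihood of a transcript is a product over the parties, and each factor changes slowly. These facts also underlie the two-party lower bounds of McGregor et al.~\cite{MMP10}.

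We construct a random variable $W$ that has posterior mean zero and is close to $Z$ in $L_2$. It is built from third-order finite differences, in the manner of the higher-order variance bounds of Bhattacharyya~\cite{Bha46} and Fraser and Guttman~\cite{FG52}. The product structure makes two terms of $W$ exactly orthogonal when they share at most one vertex. With one term per triangle, pairs of triangles that share an edge dominate, and the resulting lower bound is only of order $\sqrt{nd}/\eps$. To gain the remaining factor $\sqrt d$, we show that the contribution of these pairs is governed by matrices with only $O(\eps^2d)$ large eigenvalues, and we cancel those eigenvalues with terms indexed by paths of length three. The calculation needs constantly many neighborhoods to be nearly independent under the posterior. We arrange this with the pinning argument of Montanari~\cite{Mon08} and Raghavendra and Tan~\cite{RT12}.

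\paragraph{Notation.}
We identify a graph $A$ with its set of edges. We write $N_A(x)$ for the set of neighbors of $x$ in $A$, and $V(A)$ for the set of endpoints of its edges. All constants hidden in $O(\cdot)$ and $\lesssim$ are absolute. For matrices, $\ip{M}{M'}=\operatorname{tr}(M^TM')$, and $\|M\|_F$ and $\|M\|_\op$ are the Frobenius and operator norms. We write the proofs for countably many transcripts. The general case is the same, with densities in place of probabilities.

\section{A Two-round Protocol}\label{sect:ub}

We begin with the upper bound, which is not needed later. We follow~\cite{IMC21}, but reduce the noise in the second round by a Lipschitz extension, a device used for private graph statistics in~\cite{BBDS13,KNRS13}. Clipping serves a similar purpose in~\cite{IMC22}. We make no claim about running time.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $M$ be the adjacency matrix of $G$. In the first round, one endpoint of each pair $uw$ publishes $M_{uw}$ by randomized response with parameter $\eps/3$. Debiasing gives a symmetric matrix $\widetilde M$ with zero diagonal and mean $M$. Its entries above the diagonal are independent and bounded by $O(1/\eps)$.

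Let $f(S):=\frac12\ind_S^T\widetilde M\ind_S$ and $\Lambda:=C_1\sqrt{d\log n}/\eps$, for a large constant $C_1$. For a vertex $v$, define
\[
f_v(S):=\min\{f(S')+\Lambda|S\triangle S'| : |S'|\le d,\ v\notin S'\}.
\]
This function changes by at most $\Lambda$ when one element of $S$ changes. In the second round, $v$ publishes $f_v(N_G(v))$ plus Laplace noise of scale $3\Lambda/\eps$. The output is one third of the sum of these messages. An edge affects one message in the first round and two in the second, so the protocol is $\eps$-LEDP on all graphs.

Now let $G\in\cG_{n,d}$. We claim that, with probability at least $0.99$, $f_v(N_G(v))=f(N_G(v))$ for all $v$. Let $S:=N_G(v)$, let $S'$ be as in the minimum, and let $y:=\ind_{S'}-\ind_S$ have $j\le2d$ nonzero entries. Then
\[
f(S')-f(S)=y^T\widetilde M\ind_S+\tfrac12y^T\widetilde My.
\]
We have $y_v=0$, and $(M\ind_S)_u\le2$ for $u\ne v$. Any $j$ vertices of $G$ span $O(j^{3/2})$ edges, since $G$ contains no $K_{2,3}$~\cite{KST54}. Hence $|y^TMy|\lesssim j^{3/2}$. By Hoeffding's inequality and a union bound, with probability at least $0.99$,
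\[
|((\widetilde M-M)\ind_S)_u|\lesssim\frac{\sqrt{d\log n}}{\eps}
\qquad\text{and}\qquad
|y^T(\widetilde M-M)y|\lesssim\frac{j\sqrt{j\log n}}{\eps}
\]
for all $u,v,j$ and all of the at most $(2n)^j$ sign vectors $y$ with $j$ nonzero entries. On this event $|f(S')-f(S)|\le\Lambda j$, which proves the claim.

Finally,
\[
\sum_vf(N_G(v))-3T(G)=\sum_{u<w}(\widetilde M_{uw}-M_{uw})\,|N_G(u)\cap N_G(w)|.
\]
This sum has mean zero and variance $O(nd^2/\eps^2)$, because the numbers of common neighbors are at most $2$ and add up to at most $nd^2$. The Laplace noise has total variance $O(n\Lambda^2/\eps^2)$. Chebyshev's inequality gives the theorem.
\end{proof}

\section{Lower Bound from Signed Triangles}\label{sect:reduction}

Here we reduce Theorem~\ref{thm:main} to a statement about a random graph with independent edges. Let $V=V_0\cup V_1\cup V_2$ consist of three parts of size $k$. From now on an \emph{edge} of $V$ is a pair of vertices in different parts, and a \emph{triple} is the set of three edges spanned by one vertex from each part. Let $\nu$ be the distribution of the graph $A$ that contains each edge independently with probability $p$, and let $\Delta:=pk$. For an edge $e$ and a set of edges $H$, define
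\[
\psi_e:=\begin{cases}1/p&e\in A,\\-1/(1-p)&e\notin A,\end{cases}
\qquad
\psi_H:=\prod_{e\in H}\psi_e,
\qquad
Z:=\frac1{k^3}\sum_{\text{triples }\tau}\psi_\tau .
\]
Under $\nu$, the variables $\psi_e$ are independent and have mean zero.

\begin{definition}
A function $L$ on graphs is \emph{$\eps$-local} if $L(A)=\prod_{x}L_x(N_A(x))$ for positive functions $L_x$ satisfying $|\log L_x(S\cup\{y\})-\log L_x(S)|\le\eps$ for all $S$ and $y$. A channel from $A$ to $\Pi$ is \emph{$\eps$-local} if $A\mapsto\Pr[\Pi=\pi\mid A]$ is $\eps$-local for every possible output $\pi$.
\end{definition}

\begin{lemma}\label{lm:local}
For any $\eps$-LEDP protocol and any fixed graph $F$, the channel that maps $A$ to the transcript on input $A\cup F$ is $\eps$-local.
\end{lemma}
\begin{proof}
Fix a possible transcript $\pi$. Grouping its messages by sender gives $\Pr[\Pi=\pi\mid G]=\prod_xL_x(N_G(x))$, where the probability of the public coins is absorbed in one factor. By privacy, the product is positive for every $G$, so every $L_x$ is positive.

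Fix vertices $x\ne y$. For sets $S,S'$ avoiding both, put
\[
\alpha(S):=\log\frac{L_x(S\cup\{y\})}{L_x(S)},\qquad
\beta(S'):=\log\frac{L_y(S'\cup\{x\})}{L_y(S')}.
\]
Some graph has $N(x)=S$ and $N(y)=S'$, so $|\alpha(S)+\beta(S')|\le\eps$ for all $S,S'$. If $a:=(\max\alpha+\min\alpha)/2$, then $|\alpha-a|\le\eps$ and $|\beta+a|\le\eps$. Multiply $L_x$ by $e^{-a}$ on sets containing $y$, and $L_y$ by $e^a$ on sets containing $x$. This changes neither the product nor the ratios for other pairs. After doing so for every pair, all factors satisfy the required bound. The bound survives replacing $L_x(S)$ by $L_x(S\cup N_F(x))$. Factors of vertices outside $V$ are constants, and can be absorbed.
\end{proof}

Sections~\ref{sect:posterior} and~\ref{sect:core} are devoted to the following estimate.

\begin{theorem}\label{thm:core}
Let $k$ be larger than an absolute constant, $0<\eps\le1$, and $\log k\le\Delta\le\eps k^{1/12}$. If $A\sim\nu$, and $\Pi$ is the output of an $\eps$-local channel on $A$, then
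\[
\E\left[\E[Z\mid\Pi]^2\right]\lesssim\frac{\eps^2}{k\Delta^2}.
\]
\end{theorem}

To apply it, take $n,d,\eps$ as in Theorem~\ref{thm:main}. A large constant $C$ forces $n$ to be large, and $o(1)$ below refers to $n\to\infty$. Set
\[
k:=\lfloor n/3\rfloor,\qquad\Delta:=d/10,\qquad\theta:=c_0\Delta\sqrt k/\eps,\qquad t_0:=\theta/k^3,
\]
where $c_0\le1$ is a small constant. The hypotheses of Theorem~\ref{thm:core} hold, and $\theta\le k^{7/12}$. The vertices outside $V$ receive no random edges.

Call every nonempty subset of a triple an \emph{object}. For $t\in[0,t_0]$, give each three-edge object rate $t$, each two-edge object rate $t_0-t$, and each one-edge object rate $kt$. Choose objects independently, an object of rate $\lambda$ with probability $1-e^{-\lambda}$, and let $A'_t$ be the union of those chosen. Let $G_t:=A\cup A'_t$, where $A\sim\nu$ is independent of $A'_t$.

\begin{lemma}\label{lm:interpolation}
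If $c_0$ is small enough, then the transcripts of any $\eps$-LEDP protocol on $G_0$ and on $G_{t_0}$ are within total variation distance $1/20$.
\end{lemma}
\begin{proof}
Fix a set of transcripts, and let $f(G)$ be its probability on input $G$. The derivative of $\E f(G_t)$ with respect to the rate of an object $J$ is $\E[f(G_t\cup J)-f(G_t)]$. A two-edge object lies in one triple, and an edge lies in $k$ triples. Therefore
\[
\frac{d}{dt}\E f(G_t)=\sum_\tau\sum_{J\subseteq\tau}(-1)^{3-|J|}\E f(G_t\cup J).
\]
For any function $g$ and any edge $e$, we have $\E_\nu[g(A\cup\{e\})-g(A)]=(1-p)\E_\nu[\psi_eg(A)]$. Applying this identity to each edge of $\tau$ gives
\[
\frac{d}{dt}\E f(G_t)=(1-p)^3k^3\,\E[Z f(A\cup A'_t)].
\]
Condition on $A'_t$. By Lemma~\ref{lm:local} and Theorem~\ref{thm:core}, the last expectation is at most $\E|\E[Z\mid\Pi]|\lesssim\eps/(\Delta\sqrt k)$ in absolute value. Integrating over $t$ gives $|\E f(G_{t_0})-\E f(G_0)|\lesssim c_0$.
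\end{proof}

\begin{lemma}\label{lm:typical}
Let $F$ be a graph of maximum degree at most $d$. With probability $1-o(1)$, both $G_0$ and $G_{t_0}$ lie in $\cG_{n,d}$, and
\[
T(F\cup G_0)\le T(F)+n^{1/3},\qquad T(F\cup G_{t_0})\ge T(F)+\theta/2.
\]
\end{lemma}
\begin{proof}
The objects containing a given edge have total rate $2kt_0\le p$. Those containing two given edges have total rate at most $t_0\le p^2$.

A vertex has expected degree at most $d/5$ in $A$. It meets at most $4k^2t_0\le1$ chosen objects in expectation, and each adds at most $2$ to its degree. Since $d\ge C\log n$, Chernoff bounds show that all degrees of $G_t$ are at most $d$ with probability $1-o(1)$.

Let $J$ have at most six edges, and suppose that $J$ contains no triangle or that $t=0$. If $J\subseteq G_t$, then $J$ splits into blocks of one or two edges, supplied by distinct edges of $A$ or distinct chosen objects. A union bound gives $\Pr[J\subseteq G_t]\lesssim p^{|J|}$. In particular, the expected number of copies of $K_{2,3}$ in $G_t$ is $O(k^5p^6)=O(\Delta^6/k)=o(1)$. This proves membership in $\cG_{n,d}$.

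For $j\in\{1,2,3\}$, there are $O(n^jd^{3-j})$ sets of three vertices that span exactly $3-j$ edges of $F$. Each becomes a triangle of $F\cup G_0$ with probability $O(p^j)$. So $\E[T(F\cup G_0)-T(F)]\lesssim d^3\le n^{1/4}$, and Markov's inequality gives the first bound. For the second, at least $k^3-nd^2$ triples are not triangles of $F$. At time $t_0$, the number of these that are chosen is binomial with mean $(1-o(1))\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:every}]
Let $\cD_0$ be the distribution of $G_0$ conditioned on $G_0\in\cG_{n,d}$ and $T(G_0)\le n^{1/3}$. Let $\cD_1$ be that of $G_{t_0}$ conditioned on $G_{t_0}\in\cG_{n,d}$ and $T(G_{t_0})\ge\theta/2$. By Lemma~\ref{lm:typical} with $F=\emptyset$, the conditioning changes each distribution by $o(1)$ in total variation. Lemma~\ref{lm:interpolation} now gives the two properties in the theorem.

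The triangle counts on the two supports differ by at least $2cd\sqrt n/(3\eps)$. If a protocol had error below half of this with probability more than $3/5$ on every graph in $\cG_{n,d}$, thresholding its output would give total variation distance more than $1/5$.

The triangle counts in the corollary follow from Lemma~\ref{lm:typical}. Its last claim follows from the theorem, since running a protocol on $F\cup G$ is an $\eps$-LEDP protocol with input $G$.
\end{proof}

\section{Posterior Distributions}\label{sect:posterior}

If $A\sim\nu$ is passed through an $\eps$-local channel, its distribution given the output has the form
\begin{equation}\label{eq:mu}
\mu(A)=\nu(A)L(A)
\end{equation}
for an $\eps$-local function $L$. In this section and the next we study such distributions, assuming
\begin{equation}\label{eq:standing}
0<\eps\le1,\qquad k\ge12,\qquad\Delta\ge1,\qquad p\le\min\{1/2,\ \eps/\sqrt\Delta\}.
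\end{equation}

\subsection{Basic Properties}

For a set of vertices $S$ and a set of edges $J$, define the random variables
\[
r_x(S):=\frac{L_x(N_A(x)\cup S)}{L_x(N_A(x))},
\qquad
R(J):=\frac{L(A\cup J)}{L(A)}=\prod_xr_x(N_J(x)),
\]
and let $\bar r_x(S):=\E_\mu r_x(S)$. We omit braces in the arguments. The variable $r_x(S)$ depends only on $N_A(x)$. We only use sets of size at most six, for which all these quantities are $e^{O(\eps)}$.

The last part of the next lemma is a discrete form of the Georgii--Nguyen--Zessin formula for Gibbs point processes~\cite{NZ79}.

\begin{lemma}\label{lm:basic}
Let $e$ be an edge, let $|J|\le6$, and let $g$ be a function on graphs with $|g|\lesssim1$.
\begin{enumerate}
\item The quantity $p^{-1}\mu(e\in A\mid A\setminus\{e\})$ is always $1+O(\eps)$, and is $R(e)+O(p)$ when $e\notin A$.
\item $\E_\nu[L(A\setminus J)\,g(A\setminus J)]=\E_\mu[g(A)]+O(p)$.
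\item $p^{-|J|}\E_\mu[\ind\{J\subseteq A\}\,g(A)]=\E_\mu[R(J)\,g(A\cup J)]+O(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quantity in the first part equals $\rho/(1-p+p\rho)$, where $\rho:=L(A\cup\{e\})/L(A\setminus\{e\})$. The left side of the second part equals $(1-p)^{-|J|}\E_\mu[\ind\{A\cap J=\emptyset\}g(A)]$, and $\mu(A\cap J\ne\emptyset)\lesssim p$ by the first part. The left side of the third equals $\E_\nu[L(A\cup J)g(A\cup J)]$. So the third part is the second one applied to the function $A\mapsto R(J)g(A\cup J)$.
\end{proof}

\subsection{Approximate Independence}

For $U\subseteq V$, let $\delta(U)$ be the total variation distance, under $\mu$, between the joint distribution of $(N_A(x))_{x\in U}$ and the product of its marginals. If $|U|\le6$, and $g_x$ is a function of $N_A(x)$ with $|g_x|\lesssim1$, then
\begin{equation}\label{eq:factor}
\E_\mu\prod_{x\in U}g_x=\prod_{x\in U}\E_\mu g_x+O(\delta(U)).
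\end{equation}
Let $\eta(\mu)$ be the average of $\delta(U)$ over all sets of six vertices. Since $\delta$ is monotone under inclusion, its average over sets of any fixed smaller size is at most $\eta(\mu)$. We can make $\eta$ small by revealing some neighborhoods, as in~\cite{Mon08,RT12}.

\begin{lemma}\label{lm:pinning}
Let $A\sim\nu$, and let $\Pi$ be the output of a channel on $A$. There is an integer $0\le s\le k/2$ with the following property. Let $S$ consist of $s$ uniformly random vertices from each part. Let $\mu$ be the distribution of the subgraph of $A$ on $V\setminus S$, given $\Pi$, $S$, and $(N_A(x))_{x\in S}$. Then
\[
\E\,\eta(\mu)\lesssim\sqrt{\Delta\log k/k}.
\]
\end{lemma}
\begin{proof}
Let $\sigma$ consist of independent uniformly random orderings of the three parts. Let $Y_i$ list the neighborhoods of the three vertices in position $i$, and define the conditional Shannon entropies
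\[
h_i:=\mathrm H(Y_{i+1}\mid\Pi,\sigma,Y_1,\dots,Y_i).
\]
By the symmetry of $\sigma$, replacing $Y_{i+1}$ by any later $Y_j$ does not change $h_i$. In particular, the sequence $h_i$ is nonincreasing. A neighborhood is described by $2k$ bits of mean $p$, so $h_0\lesssim\Delta\log k$. By telescoping, some $s\le k/2$ has $h_s-h_{s+5}\lesssim\Delta\log k/k$.

Let $S$ be the set of vertices in the first $s$ positions, and condition on $\Pi,\sigma,Y_1,\dots,Y_s$. The expected relative entropy of the joint distribution of $Y_{s+1},\dots,Y_{s+6}$ with respect to the product of its marginals is
\[
6h_s-(h_s+\dots+h_{s+5})\le5(h_s-h_{s+5}).
\]
Fix parts $i_1,\dots,i_6$, and let $U$ contain, for each $j$, the vertex of $V_{i_j}$ in position $s+j$. Data processing and Pinsker's inequality give $\E\,\delta(U)\lesssim\sqrt{\Delta\log k/k}$. Given $A,\Pi,S$, the set $U$ is uniform among the subsets of $V\setminus S$ with the prescribed number of vertices in each part. Averaging over these numbers proves the lemma.
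\end{proof}

\subsection{A Spectral Bound}

Let $(u,v)$ be an ordered pair of vertices in different parts. We define a symmetric $k\times k$ matrix $Q_{uv}$, indexed by the third part. Its diagonal is zero, and for $w\ne w'$,
\begin{equation}\label{eq:Q}
Q_{uv}(w,w'):=\frac1k\,\E_\mu\left[\frac{R(uv,uw)\,R(uv,uw')}{R(uv)}-R(uv,uw,uw')\right].
\end{equation}
All its entries are $O(1/k)$. We measure matrices against which it is tested in the norm
\[
\|M\|_*:=\max\left\{\|M\|_\op,\ \frac{\|M\|_F}{\eps\sqrt\Delta}\right\}.
\]
This norm is invariant under transposition and satisfies $\|XMY\|_*\le\|X\|_\op\|M\|_*\|Y\|_\op$.

\begin{lemma}\label{lm:spectral}
Every $k\times k$ matrix $M$ satisfies $|\ip{Q_{uv}}{M}|\lesssim\eps^2\|M\|_*$.
\end{lemma}
\begin{proof}
In this proof, expectations and covariances without a subscript refer to $\mu$ conditioned on $uv\in A$. Put
\[
a:=\frac{\mu(uv\in A)}p,\qquad
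\xi_w:=\frac{\ind\{uw\in A\}}p,\qquad
\varphi_w:=\E[\xi_w\mid A\setminus\{uw\}].
\]
By Lemma~\ref{lm:basic}(1), $a\lesssim1$, $\varphi_w=1+O(\eps)$, and $\var(\xi_w)\lesssim1/p$. Also, $\varphi_w=R(uw)+O(p)$ outside an event of probability $O(p)$.

Apply Lemma~\ref{lm:basic}(3) with $J=\{uv\}$ and $g=R(uw)R(uw')$. It shows that the first term in the brackets in \eqref{eq:Q} has $\mu$-expectation $a\,\E[\varphi_w\varphi_{w'}]+O(p)$. With $J=\{uv,uw,uw'\}$ and $g=1$, it shows that the second has $\mu$-expectation $a\,\E[\xi_w\xi_{w'}]+O(p)$. Since $\E\varphi=\E\xi$, we obtain
\[
Q_{uv}=a\left(\tfrac1k\cov(\varphi)-\Sigma\right)+Y,
\]
where $\Sigma$ is $\frac1k\cov(\xi)$ with its diagonal set to zero. The entries of the error matrix $Y$ are $O(p/k)$ off the diagonal and $O(\eps^2/k)$ on it. By \eqref{eq:standing}, $\|Y\|_F\lesssim\eps/\sqrt\Delta$, and so $|\ip YM|\lesssim\eps^2\|M\|_*$. The matrix $\frac1k\cov(\varphi)$ is positive semidefinite with trace $O(\eps^2)$, so it obeys the same bound.

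It remains to treat $\Sigma$. Write $\tilde\xi:=\xi-\E\xi$ and $\tilde\varphi:=\varphi-\E\varphi$. The variable $s_w:=\sum_{w'\ne w}M(w,w')\tilde\xi_{w'}$ does not depend on the edge $uw$. Hence
\[
|\ip\Sigma M|=\frac1k\Big|\sum_w\E[\tilde\xi_ws_w]\Big|
=\frac1k\Big|\sum_w\E[\tilde\varphi_ws_w]\Big|
\lesssim\eps\Big(\frac1k\sum_w\E s_w^2\Big)^{1/2}.
\]
We have $s_w=(M\tilde\xi)_w-M(w,w)\tilde\xi_w$, and
\[
\E\|M\tilde\xi\|_2^2=k\ip\Sigma{M^TM}+\sum_w(M^TM)(w,w)\var(\xi_w).
\]
Using $\var(\xi_w)\lesssim k/\Delta$, we conclude that
\[
|\ip\Sigma M|\lesssim\eps\left(|\ip\Sigma{M^TM}|+\|M\|_F^2/\Delta\right)^{1/2}.
\]
Let $m$ be the maximum of $|\ip\Sigma M|$ over $\|M\|_*\le1$. For such $M$ we have $\|M^TM\|_*\le1$ and $\|M\|_F^2/\Delta\le\eps^2$. Thus $m\lesssim\eps(m+\eps^2)^{1/2}$, which forces $m\lesssim\eps^2$.
\end{proof}

\begin{lemma}\label{lm:projection}
Let $P$ be the orthogonal projection onto the span of the eigenvectors of $Q:=Q_{uv}$ whose eigenvalues exceed $1/\Delta$ in absolute value. Then
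\[
\|P\|_*\lesssim1,\qquad\|(I-P)Q(I-P)\|_*\lesssim1/\Delta,\qquad\max_{w,w'}|P(w,w')|\lesssim\Delta^2/k.
\]
\end{lemma}
\begin{proof}
Let $P$ have rank $\ell$. Lemma~\ref{lm:spectral} with $M=P\operatorname{sign}(Q)$ gives $\ell/\Delta\lesssim\eps^2+\eps\sqrt{\ell/\Delta}$. So $\ell\lesssim\eps^2\Delta$, which is the first claim.

The matrix $Q':=(I-P)Q(I-P)$ has operator norm at most $1/\Delta$. Taking $M=Q'$ gives
\[
\|Q'\|_F^2=\ip Q{Q'}\lesssim\eps^2/\Delta+\eps\|Q'\|_F/\sqrt\Delta.
\]
So $\|Q'\|_F\lesssim\eps/\sqrt\Delta$, which gives the second claim.

Finally, $\Delta^2Q^2-P$ is positive semidefinite, and the diagonal entries of $Q^2$ are $O(1/k)$. This bounds the diagonal of $P$, and hence all its entries.
\end{proof}

\section{Information about Signed Triangles}\label{sect:core}

We now prove Theorem~\ref{thm:core}. Until Section~\ref{sect:finish}, $\mu$ is a fixed distribution of the form \eqref{eq:mu}, and $\eta:=\eta(\mu)$.

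\subsection{Test Functions}

For an edge $uv$ and vertices $w,w'$ in the third part, let
\[
H_{uv}(w,w'):=\{wu,\ uv,\ vw'\}.
\]
If $w=w'$, this is a triple. Otherwise it is a path of length three with middle edge $uv$. Let $\mathcal H$ be the family of all these triples and paths. Each member has exactly one edge between any two parts. For $H\in\mathcal H$, define
\[
X_H:=\psi_H\,R(H).
\]

\begin{lemma}\label{lm:gram}
Let $H,H'\in\mathcal H$.
\begin{enumerate}
\item $\E_\mu X_H=0$, and $\E_\mu[\psi_\tau X_H]=0$ for every triple $\tau\ne H$.
\item If some edge of $H$ has no endpoint in $V(H')$, then $\E_\mu[X_HX_{H'}]=0$.
\item With $H_0:=H\cap H'$, we have $\E_\mu[X_HX_{H'}]=p^{-|H_0|}(\E_\mu\Gamma+O(p))$, where
\[
\Gamma:=\sum_{J\subseteq H\triangle H'}(-1)^{|J|}\,\frac{R(H\cup J)\,R(H'\cup J)}{R(H_0\cup J)}.
\]
In particular, $|\E_\mu[X_HX_{H'}]|\lesssim p^{-|H_0|}$.
\end{enumerate}
\end{lemma}
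\begin{proof}
For any function $g$, we have $\E_\mu[gX_H]=\E_\nu[g\,\psi_HL(A\cup H)]$. The factor $L(A\cup H)$ does not depend on the edges of $H$. The expectation therefore vanishes if there is an edge of $H$ on which $g$ does not depend. This proves the first part. It also proves the second, because $X_{H'}$ depends only on the neighborhoods of the vertices in $V(H')$.

For the third part, write
\[
\E_\mu[X_HX_{H'}]=\E_\nu\left[\psi_H\psi_{H'}\frac{L(A\cup H)L(A\cup H')}{L(A)}\right],
\]
and sum explicitly over the edges of $H\cup H'$. An edge of $H_0$ gets weight $1/p$ when present and $1/(1-p)$ when absent. An edge of $H\triangle H'$ gets weight $1$ when present and $-1$ when absent. Note that $|H\triangle H'|$ is even. With $A_0:=A\setminus(H\cup H')$, the configurations containing all of $H_0$ contribute $p^{-|H_0|}L(A_0)\Gamma(A_0)$. The other configurations contribute $O(p^{1-|H_0|})L(A_0)$. Now apply Lemma~\ref{lm:basic}(2).
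\end{proof}

Orient every edge as $(u,v)$ with $u\in V_i$ and $v\in V_{i+1}$, indices being modulo $3$. For an oriented edge $(u,v)$, let $P_{uv}$ be the projection from Lemma~\ref{lm:projection}, and define the following matrices, indexed by the third part:
\[
D_{uv}:=\operatorname{diag}\left(\frac{\bar r_w(u,v)}{\bar r_w(u)\,\bar r_w(v)}\right)_w,
\qquad
K_{uv}:=P_{uv}D_{uv}.
\]
Then $\|D_{uv}\|_\op\lesssim1$ and $\|K_{uv}\|_*\lesssim1$, and the entries of $K_{uv}$ are $O(\Delta^2/k)$. Set $c_H:=1$ if $H$ is a triple. Set $c_H:=-K_{uv}(w,w')$ if $H$ is the path $H_{uv}(w,w')$ with oriented middle edge $(u,v)$. Our test function is
\[
W:=\frac1{k^3}\sum_{H\in\mathcal H}c_HX_H.
\]

\subsection{The Second Moment}

\begin{lemma}\label{lm:moment}
We have
\[
\E_\mu W^2=\frac1{k^6}\sum_\tau\E_\mu X_\tau^2+O\left(\frac{\eps^2+\Delta^5(\eta+p)}{k\Delta^2}\right).
\]
\end{lemma}
\begin{proof}
Expand $k^6\E_\mu W^2=\sum_{H,H'}c_Hc_{H'}\E_\mu[X_HX_{H'}]$. Since $k^6/(k\Delta^2)=k^3/p^2$, we must show that the pairs other than $(\tau,\tau)$ contribute
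\begin{equation}\label{eq:target}
O\left(\frac{k^3}{p^2}\left(\eps^2+\Delta^5(\eta+p)\right)\right).
\end{equation}
Suppose $H$ and $H'$ have $i$ common edges and $j$ common vertices, and write $U:=V(H)\cup V(H')$. We have $|c_H|\lesssim\Delta^2k^{3-|V(H)|}$, and each set $U$ arises from $O(1)$ pairs. For fixed $j\ge2$ we also have $|U|\le6$. Summing over the pairs with this value of $j$ therefore gives
\begin{equation}\label{eq:count}
\sum|c_Hc_{H'}|\lesssim\Delta^4k^{6-j},
\qquad
\sum|c_Hc_{H'}|\,\delta(U)\lesssim\Delta^4k^{6-j}\eta.
\end{equation}

Three kinds of pairs are easy to handle.
\begin{itemize}
\item If $j\le1$, the pair contributes nothing by Lemma~\ref{lm:gram}(2), since no single vertex meets all edges of $H$.
\item The pairs with $i\le j-2$ contribute $O(\Delta^4k^{6-j}p^{-i})=O(\Delta^4k^4)$, by \eqref{eq:count} and $pk\ge1$. This is $O(\Delta^5p\cdot k^3/p^2)$.
\item The pairs in which $H=H'$ is a path contribute $O(p^{-3}\sum_{(u,v)}\|K_{uv}\|_F^2)=O(p^{-3}k^2\eps^2\Delta)$. This is $O(\eps^2k^3/p^2)$.
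\end{itemize}
Only $(i,j)=(1,2)$ and $(i,j)=(2,3)$ remain. In both cases we replace $\E_\mu[X_HX_{H'}]$ by $p^{-i}\E_\mu\Gamma$, and compute $\E_\mu\Gamma$ up to $O(\delta(U))$. By Lemma~\ref{lm:gram}(3) and \eqref{eq:count}, the resulting errors add up to $O(\Delta^4k^{5-i}p^{-i}(\eta+p))$, which is within \eqref{eq:target}.

We prepare some notation for these two cases. For any ordered pair $(u,v)$ in different parts and $w\ne w'$ in the third part, let
\[
\gamma_{uv}(w,w'):=\frac{r_u(v,w)\,r_u(v,w')}{r_u(v)}-r_u(v,w,w').
\]
This is a function of $N_A(u)$. The expression in brackets in \eqref{eq:Q} equals $\gamma_{uv}(w,w')r_v(u)r_w(u)r_{w'}(u)$, so \eqref{eq:factor} gives
\begin{equation}\label{eq:Qfactor}
kQ_{uv}(w,w')=\bar r_v(u)\,\bar r_w(u)\,\bar r_{w'}(u)\,\E_\mu\gamma_{uv}(w,w')+O(\delta(\{u,v,w,w'\})).
\end{equation}
When an oriented edge $(u,v)$ is fixed, we drop it from $P,D,K$. Let $K^\circ$ be $K$ with its diagonal set to zero, and let $B:=D-K^\circ$. Put $\omega(w,w'):=1$ for $w\ne w'$, and $\omega(w,w):=D(w,w)$. For triples and paths alike,
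\begin{equation}\label{eq:B}
c_{H_{uv}(w,w')}\,\omega(w,w')=B(w,w').
\end{equation}

\medskip\noindent\textbf{Case 1: one common edge and two common vertices.}
Let $(u,v)$ be the common edge. If it is an end edge of one of the two paths, the pair contributes nothing by Lemma~\ref{lm:gram}(2). So we may write $H=H_{uv}(w_1,w_2)$ and $H'=H_{uv}(w_3,w_4)$, where $\{w_1,w_2\}$ and $\{w_3,w_4\}$ are disjoint.

Each term of $\Gamma$ is a product over vertices. A vertex $x\in V(H)\setminus V(H')$ gives the factor $r_x(N_H(x))$ for every $J$, and similarly for $H'$. The factor at $u$ is $r_u(v,w_1)r_u(v,w_3)/r_u(v)$ if $J$ contains neither $uw_1$ nor $uw_3$, and is $r_u(v,w_1,w_3)$ otherwise. Its alternating sum over these two edges is $\gamma_{uv}(w_1,w_3)$. The same holds at $v$. Hence
\[
\Gamma=\gamma_{uv}(w_1,w_3)\,\gamma_{vu}(w_2,w_4)\,f(w_1,w_2)\,f(w_3,w_4),
\]
where $f(w,w'):=r_w(u)r_{w'}(v)$ for $w\ne w'$, and $f(w,w):=r_w(u,v)$. Replacing each $r$ by $\bar r$ turns $f(w,w')$ into $\bar r_w(u)\bar r_{w'}(v)\omega(w,w')$. By \eqref{eq:factor} and \eqref{eq:Qfactor},
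\[
\E_\mu\Gamma=\frac{k^2\,Q_{uv}(w_1,w_3)\,Q_{vu}(w_2,w_4)}{\bar r_u(v)\,\bar r_v(u)}\,\omega(w_1,w_2)\,\omega(w_3,w_4)+O(\delta(U)).
\]
By \eqref{eq:B}, the contribution of the edge $(u,v)$ is thus $O(k^2/p)$ times
\begin{equation}\label{eq:case1}
\sum_{\{w_1,w_2\}\cap\{w_3,w_4\}=\emptyset}B(w_1,w_2)\,B(w_3,w_4)\,Q_{uv}(w_1,w_3)\,Q_{vu}(w_2,w_4).
\end{equation}
Every row and column of $B$ has $\ell_1$ norm $O(\Delta^2)$, and so does the diagonal of $K$. The entries of $Q_{uv}$ and $Q_{vu}$ are $O(1/k)$. We therefore change \eqref{eq:case1} by $O(\Delta^4/k)$ if we drop the disjointness condition and then replace $B$ by $D-K=(I-P)D$. The sum becomes
\[
\ip{Q_{vu}}{D(I-P)Q_{uv}(I-P)D},
\]
which is $O(\eps^2/\Delta)$ by Lemmas~\ref{lm:spectral} and~\ref{lm:projection}. The $3k^2$ edges together contribute
\[
O\left(\frac{k^4}p\left(\frac{\eps^2}\Delta+\frac{\Delta^4}k\right)\right)=O\left(\frac{k^3}{p^2}(\eps^2+\Delta^4p)\right).
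\]

\medskip\noindent\textbf{Case 2: two common edges and three common vertices.}
Here $H_0$ is a path of length two, $H=H_0\cup\{e\}$, and $H'=H_0\cup\{e'\}$ with $e\ne e'$. The definition of $\Gamma$ reduces to
\[
\Gamma=\frac{R(H)R(H')}{R(H_0)}-R(H\cup H').
\]
If $e$ and $e'$ have no common endpoint, the two terms agree vertex by vertex, and $\Gamma=0$. Otherwise their common endpoint $x$ is a vertex of $H_0$. It is an end of $H_0$, because $e$ and $e'$ avoid the part containing the center. So we may write, in exactly one way,
\[
H_0=\{xy,yz\},\qquad H=H_{xy}(z_1,z),\qquad H'=H_{xy}(z_2,z),\qquad z_1\ne z_2.
\]
If $z\notin\{z_1,z_2\}$, then
\[
\Gamma=\gamma_{xy}(z_1,z_2)\,r_y(x,z)\,r_z(y)\,r_{z_1}(x)\,r_{z_2}(x).
\]
If $z\in\{z_1,z_2\}$, the same formula holds with $r_z(x,y)$ in place of $r_z(y)r_z(x)$. In both situations, \eqref{eq:factor} and \eqref{eq:Qfactor} give
\[
\E_\mu\Gamma=k\,Q_{xy}(z_1,z_2)\,a_z\,\omega(z_1,z)\,\omega(z_2,z)+O(\delta(U)),
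\qquad a_z:=\frac{\bar r_y(x,z)\,\bar r_z(y)}{\bar r_y(x)}\lesssim1.
\]
Here $\omega$ and $B$ belong to the edge $xy$. Suppose this edge is oriented as $(x,y)$; for the other orientation, replace $B$ by $B^T$ in what follows. Let $D':=\operatorname{diag}(a_z)_z$. Since $Q_{xy}$ has zero diagonal, \eqref{eq:B} shows that the sum over $z,z_1,z_2$ contributes
\[
\frac k{p^2}\,\ip{Q_{xy}}{BD'B^T}=\frac k{p^2}\,\ip{Q_{xy}}{BD'B^T-DD'D}.
\]
Substitute $B=D-K^\circ$. Each of the three terms of $BD'B^T-DD'D$ contains $K^\circ$ or its transpose, and its other factors have operator norm $O(1)$. Since $\|K^\circ\|_*\le2\|K\|_*\lesssim1$, Lemma~\ref{lm:spectral} bounds the contribution by $O(\eps^2k/p^2)$. There are $6k^2$ ordered pairs $(x,y)$, so this case is also within \eqref{eq:target}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}\label{sect:finish}

First consider any $\eps$-local channel, with parameters satisfying \eqref{eq:standing}. Let $\mu_\Pi$ be the distribution of $A$ given $\Pi$, and build $X_H$ and $W$ from $\mu_\Pi$. By Lemma~\ref{lm:gram}(1), $\E[W\mid\Pi]=0$. Jensen's inequality gives
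\[
\E\left[\E[Z\mid\Pi]^2\right]\le\E(Z-W)^2=\E Z^2-2\E[ZW]+\E W^2.
\]
Since $A\sim\nu$, we have $\E Z^2=k^{-6}\sum_\tau\E\psi_\tau^2$. Lemma~\ref{lm:gram}(1) gives $\E[ZW]=k^{-6}\sum_\tau\E[\psi_\tau X_\tau]$. Together with Lemma~\ref{lm:moment}, these identities yield
\[
\E(Z-W)^2=\frac1{k^6}\sum_\tau\E\left[\psi_\tau^2(1-R(\tau))^2\right]+O\left(\frac{\eps^2+\Delta^5(\E\,\eta(\mu_\Pi)+p)}{k\Delta^2}\right).
\]
The factor $1-R(\tau)$ is zero if $\tau\subseteq A$, and is $O(\eps)$ otherwise. Moreover, $\E_\nu[\psi_\tau^2\ind\{\tau\not\subseteq A\}]\lesssim p^{-2}$. The first term is therefore $O(\eps^2/(k^3p^2))=O(\eps^2/(k\Delta^2))$, and
\begin{equation}\label{eq:almost}
\E\left[\E[Z\mid\Pi]^2\right]\lesssim\frac{\eps^2+\Delta^5(\E\,\eta(\mu_\Pi)+p)}{k\Delta^2}.
\end{equation}

Now assume the hypotheses of Theorem~\ref{thm:core}, and choose $S$ as in Lemma~\ref{lm:pinning}. Let $Y$ consist of $S$ and $(N_A(x))_{x\in S}$. Let $Z'$ be the average of $\psi_\tau$ over the triples that avoid $S$. All triples are equally likely to avoid $S$, and $S$ is independent of $(A,\Pi)$. So $\E[Z'\mid A,\Pi]=Z$, and
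\[
\E\left[\E[Z\mid\Pi]^2\right]\le\E\left[\E[Z'\mid\Pi,Y]^2\right].
\]
Given $Y$, the edges within $V\setminus S$ are still independent with probability $p$, and $\Pi$ is the output of an $\eps$-local channel on them. The parameters $k$ and $\Delta$ drop by a factor of at most $2$, and \eqref{eq:standing} holds for the new values. We apply \eqref{eq:almost} conditionally on $Y$, average over $Y$, and use Lemma~\ref{lm:pinning} to get
\[
\E\left[\E[Z\mid\Pi]^2\right]\lesssim\frac{\eps^2+\Delta^5\left(\sqrt{\Delta\log k/k}+p\right)}{k\Delta^2}.
\]
Since $\log k\le\Delta\le\eps k^{1/12}$, the second term in the numerator is at most $2\Delta^6/\sqrt k\le2\eps^6$. Theorem~\ref{thm:core} follows. \qed

\begin{thebibliography}{MPSL25}

\bibitem[BBDS13]{BBDS13}
Jeremiah Blocki, Avrim Blum, Anupam Datta, and Or Sheffet.
Differentially private data analysis of social networks via restricted sensitivity.
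In \emph{ITCS}, 2013.

\bibitem[Bha46]{Bha46}
A.~Bhattacharyya.
On some analogues of the amount of information and their use in statistical estimation.
\emph{Sankhy\=a}, 8, 1946.

\bibitem[BNO08]{BNO08}
Amos Beimel, Kobbi Nissim, and Eran Omri.
Distributed private data analysis: Simultaneously solving how and what.
In \emph{CRYPTO}, 2008.

\bibitem[CP26]{CP26}
Xian Chen and Pan Peng.
The power of interaction in locally edge-private subgraph counting.
arXiv:2611.05038, 2026.

\bibitem[CSS12]{CSS12}
T-H.~Hubert Chan, Elaine Shi, and Dawn Song.
Optimal lower bound for differentially private multi-party aggregation.
In \emph{ESA}, 2012.

\bibitem[DLR$^+$22]{DLR22}
Laxman Dhulipala, Quanquan~C. Liu, Sofya Raskhodnikova, Jessica Shi, Julian Shun, and Shangdi Yu.
Differential privacy from locally adjustable graph algorithms: $k$-core decomposition, low out-degree ordering, and densest subgraphs.
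In \emph{FOCS}, 2022.

\bibitem[DMNS06]{DMNS06}
Cynthia Dwork, Frank McSherry, Kobbi Nissim, and Adam Smith.
Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, 2006.

\bibitem[ELRS23]{ELRS23}
Talya Eden, Quanquan~C. Liu, Sofya Raskhodnikova, and Adam Smith.
Triangle counting with local edge differential privacy.
In \emph{ICALP}, 2023. Full version: arXiv:2305.02263.

\bibitem[FG52]{FG52}
D.~A.~S. Fraser and Irwin Guttman.
Bhattacharyya bounds without regularity assumptions.
\emph{Ann. Math. Statistics}, 23, 1952.

\bibitem[HSS25]{HSS25}
Quentin Hillebrand, Vorapong Suppakitpaisarn, and Tetsuo Shibuya.
Cycle counting under local differential privacy for degeneracy-bounded graphs.
In \emph{STACS}, 2025.

\bibitem[HWZ$^+$25]{HWZ25}
Yizhang He, Kai Wang, Wenjie Zhang, Xuemin Lin, Ying Zhang, and Wei Ni.
Robust privacy-preserving triangle counting under edge local differential privacy.
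In \emph{SIGMOD}, 2025.

\bibitem[IMC21]{IMC21}
Jacob Imola, Takao Murakami, and Kamalika Chaudhuri.
Locally differentially private analysis of graph statistics.
In \emph{USENIX Security}, 2021.

\bibitem[IMC22]{IMC22}
Jacob Imola, Takao Murakami, and Kamalika Chaudhuri.
Communication-efficient triangle counting under local differential privacy.
In \emph{USENIX Security}, 2022.

\bibitem[KNRS13]{KNRS13}
Shiva~Prasad Kasiviswanathan, Kobbi Nissim, Sofya Raskhodnikova, and Adam Smith.
Analyzing graphs with node differential privacy.
In \emph{TCC}, 2013.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.}, 3, 1954.

\bibitem[MMP$^+$10]{MMP10}
Andrew McGregor, Ilya Mironov, Toniann Pitassi, Omer Reingold, Kunal Talwar, and Salil Vadhan.
The limits of two-party differential privacy.
In \emph{FOCS}, 2010.

\bibitem[Mon08]{Mon08}
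Andrea Montanari.
Estimating random variables from random sparse observations.
\emph{European Trans. Telecommunications}, 19, 2008.

\bibitem[MPSL25]{MPSL25}
Pranay Mundra, Charalampos Papamanthou, Julian Shun, and Quanquan~C. Liu.
Practical and accurate local edge differentially private graph algorithms.
arXiv:2506.20828, 2025.

\bibitem[NRS07]{NRS07}
Kobbi Nissim, Sofya Raskhodnikova, and Adam Smith.
Smooth sensitivity and sampling in private data analysis.
In \emph{STOC}, 2007.

\bibitem[NZ79]{NZ79}
Xuan~Xanh Nguyen and Hans Zessin.
Integral and differential characterizations of the Gibbs process.
\emph{Math. Nachr.}, 88, 1979.

\bibitem[RT12]{RT12}
Prasad Raghavendra and Ning Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, 2012.

\bibitem[War65]{War65}
Stanley~L. Warner.
Randomized response: A survey technique for eliminating evasive answer bias.
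\emph{J. Amer. Statist. Assoc.}, 60, 1965.

\end{thebibliography}
\end{document}
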